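\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\title{First-family masses in SU(5) F-theory models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local SU(5) F-theory models the light families obtain their masses from a
non-perturbative correction, of strength $\eps$, to the 7-brane superpotential.
The Yukawa couplings of these models are known to first order in $\eps$, which
leaves the first family undetermined. We compute the holomorphic couplings of
the $E_6$ and $E_8$ T-brane models to all orders in $\eps$, and find that they
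are the moments of a Gaussian. With the standard wavefunction normalisations
this gives the parameter-free relation $m_um_t=m_c^2$. We then show that the
Gaussian structure persists at leading order for arbitrary holomorphic
backgrounds with smooth matter curves, two of them transverse. As a result the
ratio $m_1m_3/m_2^2$ is fixed by the curvature of two metrics built from the
matter kinetic terms. For constant fluxes it lies between $2^{-3/2}$ and $1$.
This agrees with the up-type quarks but not with the charged leptons, so the
existing $SO(12)$, $E_7$ and $E_8$ fits do not extend to the electron within the
approximations in which they were obtained.
\end{abstract}

\tableofcontents

\section{Introduction}

A theory of flavour becomes testable when it has fewer free parameters than
there are masses to explain. Local F-theory GUTs \cite{bhv,dw} are a natural
place to look for such a situation. Their chiral fields live on complex curves
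inside a four-cycle, their Yukawa couplings are generated at the points where
these curves meet, and a small amount of geometric data near one point controls
an entire mass matrix.

A single Yukawa point gives mass to a single family \cite{hv,cchv09}. For the
$\mathbf{10}\times\mathbf{10}\times\mathbf 5$ coupling this structure can be
realised with a non-Abelian Higgs background, or T-brane \cite{cchv10}.
Marchesano and Martucci \cite{mm} proposed that the other two families receive
their masses from non-perturbative effects on a different four-cycle. The
mechanism was developed for a $U(3)$ toy model in \cite{afim} and for the
$SO(12)$ point in \cite{fimr}. Font, Marchesano, Regalado and Zoccarato
\cite{fmrz} applied it to up-type quarks at the $E_6$ point. The most complete
realisations that we know of are the $E_8$ and $E_7$ models of \cite{mrz,cmz},
where the masses of the two heavier families are fitted in all charged sectors.
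Yukawa hierarchies in compact geometries have been studied in
\cite{hktw,cllzz}.

In \cite{fimr,fmrz,mrz,cmz} the Yukawa matrix is computed to first order in the
non-perturbative parameter $\eps$, and its eigenvalues are said to scale as
$(1,\eps,\eps^2)$. However, the $\CO(\eps^2)$ part of the $11$ entry enters the
determinant at the same order as the known entries. A first order computation
therefore does not give the lightest mass, and does not even show that the rank
is three. This matters because the second family is used to fix $\eps$, so that
the first family is where the mechanism can be tested.

Our aim is to carry out this test, using the same superpotential as those
references. The results are the following.
\begin{itemize}
\item For the $E_6$ model of \cite{fmrz} we obtain the holomorphic Yukawa matrix
in closed form, to all orders in $\eps$ and for any number of families. The same
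formula covers both Yukawa points of the $E_8$ model. It is the matrix of
moments (\ref{exact}) of a Gaussian.
\item For general holomorphic data, under the three conditions listed in
subsection \ref{ss:wick}, the leading coefficient of every entry is again a
Gaussian moment. The masses of the three families then satisfy
\begin{equation}
\frac{m_1m_3}{m_2^2}=\sqrt{\CC_L\,\CC_R}\;\bigl(1+\CO(\eps)\bigr),
\label{intro}
\end{equation}
where $\CC_L$ and $\CC_R$ depend only on the tree-level zero modes and kinetic
terms of the two matter fields.
\item For constant fluxes $2^{-3/2}\le\CC\le1$, and $\CC=1$ for the
wavefunctions of \cite{fmrz}. That model thus predicts $m_um_t=m_c^2$, while the
observed value $m_em_\tau/m_\mu^2\simeq0.08$ is out of reach of the whole class.
\end{itemize}

Some of the ingredients are not new. Residue formulas for Yukawa couplings come
from \cite{cchv09,cchv10}, and \cite{cchv09} already contains a deformed version
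for Abelian intersections in a non-commutative gauge theory. The equation that
we solve to all orders was written down in \cite{fimr,fmrz} and solved there to
first order. The geometric relation $m_um_t\simeq m_c^2$ is an old empirical
observation, as is the failure of its leptonic analogue \cite{geo}. What we add
is the evaluation of the residues beyond first order and the mass formulas that
follow from it.

Section \ref{s:np} recalls the non-perturbative superpotential and the residue
formula, and Section \ref{s:models} collects the local models. The holomorphic
couplings are computed in Section \ref{s:holo}. Section \ref{s:kin} describes
the kinetic terms, and Section \ref{s:phys} derives the mass relations and
compares them with data. We conclude in Section \ref{s:concl}. Appendix
\ref{ap:res} derives the residue formula at every order in $\eps$, and Appendix
\ref{ap:mag} obtains the zero mode norms from a symmetry argument.

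\section{Non-perturbative effects and residues}
\label{s:np}

Near a Yukawa point $p$ of the four-cycle $S$, the 7-brane fields are a
connection $A$ with curvature $F=dA-iA\wedge A$ and a $(2,0)$-form $\Phi$. Both
take values in the enhanced symmetry algebra. Following
\cite{mm,fimr,fmrz,mrz,cmz} we take
\begin{equation}
W=m_*^4\int_S\Tr(\Phi\wedge F)+\frac{\eps}{2}\,\theta_0\Tr(F\wedge F),
\label{W}
\end{equation}
with $\theta_0$ a holomorphic function of the local coordinates $(x,y)$. All our
statements refer to (\ref{W}), and ``all orders'' means all orders in the formal
power series in $\eps$ that it defines. As in \cite{fmrz,mrz,cmz} we leave out
the operators $\theta_n\,{\rm STr}(\Phi^nF\wedge F)$ with $n\ge2$, which are
suppressed by further powers of $m_*$, and any higher-derivative terms.

It is convenient to use the variable
$\hat\Phi=\Phi-\eps\,\p\theta_0\wedge A^{1,0}$. In the gauge
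$\langle A^{0,1}\rangle=0$ its background value is holomorphic. On each charged
sector $\alpha$ this background acts as a holomorphic matrix $\Psi_\alpha$, and
the matter curve is $\Sigma_\alpha=\{\det\Psi_\alpha=0\}$. The only effect of
$\eps$ on the F-terms of the fluctuations is to replace $\Psi_\alpha$ by the
differential operator
\begin{equation}
\CD_\alpha=\Psi_\alpha+\eps V,\qquad
V=-i\,(\p_x\theta_0\,\p_y-\p_y\theta_0\,\p_x).
\label{D}
\end{equation}
A zero mode is specified by a holomorphic vector $h_\alpha$ modulo the image of
$\CD_\alpha$. To it we associate
\begin{equation}
\eta_\alpha=\CD_\alpha^{-1}h_\alpha
=\sum_{j\ge0}\bigl(-\eps\,\Psi_\alpha^{-1}V\bigr)^j\,\Psi_\alpha^{-1}h_\alpha ,
\label{eta}
\end{equation}
which at each order is meromorphic with poles on $\Sigma_\alpha$.

Consider three sectors $1,2,3$, coupled by
$\Gamma(u_1,u_2,u_3)=\Tr(u_1[u_2,u_3])$, with $\Sigma_1$ and $\Sigma_2$
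transverse at $p$. Up to a constant independent of $\eps$, their coupling is
\begin{equation}
Y=\Res_p\;\Gamma(\eta_1,\eta_2,h_3)\,dx\wedge dy .
\label{res}
\end{equation}
The residue is the integral over a small torus that encircles $\Sigma_1$ and
$\Sigma_2$, divided by $(2\pi i)^2$. This is the formula of \cite{fimr,fmrz}.
Since we need it at every order, we derive it in Appendix \ref{ap:res}.

\section{The $E_6$, $E_7$ and $E_8$ models}
\label{s:models}

We call $L$ and $R$ the two sectors that carry the families, and $H$ the Higgs
sector. In the models of \cite{fmrz,mrz} and in Model A of \cite{cmz}, $L$ and
$R$ are doublets of the $SU(2)$ that contains the T-brane, and $H$ is a singlet:
\begin{equation}
\Psi_{L,R}=\begin{pmatrix}\lambda_{L,R}&m\\ m^2x&\lambda_{L,R}\end{pmatrix},
\qquad \Psi_H=-\lambda_L-\lambda_R,\qquad
\Gamma=u_H\,(u_L^+u_R^--u_L^-u_R^+).
\label{models}
\end{equation}
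The non-perturbative function is taken to be linear,
$\theta_0=i(\theta_{00}+\theta_xx+\theta_yy)$, so that
$V=\theta_x\p_y-\theta_y\p_x$. With $t=bx-y$, the $E_6$ model has
\begin{equation}
\lambda_L=\lambda_R=-\mu^2t .
\end{equation}
The up-type couplings of the $E_7$ and $E_8$ models have the same form after
renaming parameters. The down-type and lepton couplings of the $E_7$ model have
\begin{equation}
\lambda_L=\mu_1^2(ax-y),\qquad\lambda_R=\mu_2^2(bx-y)+\kappa ,
\end{equation}
where $\kappa$ separates the up-type and down-type Yukawa points. The $E_8$
model is the case $a=b$ \cite{cmz}. Hence all these couplings, except the
down-type $E_7$ coupling with $a\neq b$, belong to the class
\begin{equation}
\lambda_L=\nu_Lt,\qquad\lambda_R=\nu_Rt+\kappa,\qquad
\nu\equiv\nu_L+\nu_R\neq0 .
\label{class}
\end{equation}
For this class we use the same representatives as the references,
\begin{equation}
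h_H=1,\qquad h_{L,R}=\begin{pmatrix}0\\ g_{L,R}(t)\end{pmatrix}.
\label{reps}
\end{equation}
The remaining case, and other choices of representatives, are covered in
subsection \ref{ss:wick}.

\section{Holomorphic Yukawas to all orders}
\label{s:holo}

Both computations of this section use the same one-variable residue. Let $\tau$
and $\sigma$ be constants of order $\eps$, and let $\eta(z)$ solve
$(z-\tau+\sigma\p_z)\eta=1$ as a power series in $\eps$. Then $\eta=1/z$ plus
higher poles. The function $\phi(w)=\Res_{z=0}\,\eta\,e^{wz}dz$ has $\phi(0)=1$,
and an integration by parts gives $\phi'=(\tau+\sigma w)\phi$. Therefore
\begin{equation}
\Res_{z=0}\;e^{wz}\,\bigl[(z-\tau+\sigma\p_z)^{-1}1\bigr]\,dz
=\exp\Bigl(\tau w+\tfrac12\sigma w^2\Bigr).
\label{gauss}
\end{equation}
In other words, taking the residue against $\eta$ computes the average over a
Gaussian of mean $\tau$ and complex variance $\sigma$.

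\subsection{The exact Yukawa matrix}
\label{ss:exact}

Consider the class (\ref{class}) in the coordinates $(x,t)$, where
\begin{equation}
\eps V=-\tilde\eps\,\p_t-\eps\,\theta_y\,\p_x,\qquad
\tilde\eps=\eps\,(\theta_x+b\theta_y).
\end{equation}
Because $h_R^+=0$, formula (\ref{res}) reads $Y=\Res\,\eta_H\,\eta_L^+\,g_R$.

\subsubsection*{Higgs sector}

By (\ref{eta}), $\eta_H$ depends only on $t$. On such functions
\begin{equation}
\CD_H=-\nu\,(t-t_0+\sigma\p_t),\qquad
t_0=-\frac{\kappa}{\nu},\qquad\sigma=\frac{\tilde\eps}{\nu}.
\label{sigma}
\end{equation}
From (\ref{gauss}) we get, for any holomorphic $G$,
\begin{equation}
\Res_{t=t_0}\,\eta_H\,G(t)\,dt=-\frac1\nu\,
\Bigl[e^{\frac\sigma2\p_t^2}G\Bigr](t_0).
\label{higgs}
\end{equation}

\subsubsection*{Matter sector}

Define $N=\lambda_L+\eps V$. The equation $\CD_L\eta_L=h_L$ has components
$N\eta_L^++m\eta_L^-=0$ and $m^2x\,\eta_L^++N\eta_L^-=g_L$. Eliminating
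$\eta_L^-$ gives
\begin{equation}
(m^3x-\lambda_L^2)\,\eta_L^+=m\,g_L+(N^2-\lambda_L^2)\,\eta_L^+ .
\label{scalar}
\end{equation}
The operator $N^2-\lambda_L^2$ is of order $\eps$ and its coefficients do not
depend on $x$. Solving (\ref{scalar}) by iteration, each order of $\eta_L^+$ is
a rational function of $x$ whose only pole is at $x=\lambda_L^2/m^3$. The zeroth
order behaves as $g_L/(m^2x)$ at large $x$. Each iteration divides by one more
factor of $m^3x-\lambda_L^2$, so all higher orders fall off at least as $x^{-2}$
and have no residue. At fixed $t$ we therefore have, exactly,
\begin{equation}
\frac1{2\pi i}\oint\eta_L^+\,dx=\frac{g_L(t)}{m^2}.
\label{matter}
\end{equation}
It was noticed in \cite{fmrz} that the first correction to the $\mathbf{10}$
wavefunction drops out of the coupling. Equation (\ref{matter}) shows that all
of them do.

\subsubsection*{The Yukawa matrix}

Combining (\ref{higgs}) and (\ref{matter}), and up to the overall constant in
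(\ref{res}),
\begin{equation}
\boxed{\;Y(g_L,g_R)=-\frac{1}{\nu m^2}\,
\Bigl[e^{\frac\sigma2\p_t^2}\,(g_L\,g_R)\Bigr](t_0)\;}
\label{exact}
\end{equation}
For polynomial $g_{L,R}$ the series in $\eps$ terminates.

In the $E_6$ model $\nu=-2\mu^2$ and $t_0=0$. The families are
$g^j=\gamma^j(m_*t)^{3-j}$ with $j=1,2,3$, and the Higgs mode has normalisation
$\gamma_{\mathbf 5}$. We set $\rho_\mu=\mu^2/m_*^2$ and $\rho_m=m^2/m_*^2$, and
take the overall constant from the tree-level coupling of \cite{fmrz}. Then
\begin{equation}
Y_U=-\frac{\pi^2\gamma_{\mathbf 5}}{2\rho_\mu\rho_m}
\begin{pmatrix}
3s^2\,\gamma_L^1\gamma_R^1&0&s\,\gamma_L^1\gamma_R^3\\
0&s\,\gamma_L^2\gamma_R^2&0\\
s\,\gamma_L^3\gamma_R^1&0&\gamma_L^3\gamma_R^3
\end{pmatrix},\qquad s=-\frac{\tilde\eps}{2\rho_\mu}.
\label{YU}
\end{equation}
The terms of order $s^0$ and $s^1$ agree with \cite{fmrz}. The $11$ entry is the
only further correction, and the four zeros are exact. The determinant is
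proportional to $3s^3-s^3=2s^3$, so the rank is three if $\tilde\eps\neq0$ and
one if $\tilde\eps=0$. Dropping the $11$ entry would give a determinant of the
wrong sign and half the size.

\subsection{General backgrounds}
\label{ss:wick}

Formula (\ref{exact}) uses the linearity of $\Psi$ and $\theta_0$ and the choice
(\ref{reps}), all of which are approximations in a compact model. One might
worry that the neglected terms affect a quantity as small as the lightest mass.
We now show that at leading order they do not.

Let $\theta_0$ and the matrices $\Psi_\alpha$, of any size, be arbitrary
holomorphic functions near $p$. They may also be power series in $\eps$, in
which case $\Psi_\alpha$ and $V$ denote their values at $\eps=0$. Put
$f_\alpha=\det\Psi_\alpha$. We assume that
\begin{enumerate}
\item[(i)] $f_\alpha(p)=0$ and $df_\alpha(p)\neq0$ for $\alpha=L,R,H$;
\item[(ii)] two of the three curves, which we label $1$ and $2$, are transverse
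at $p$;
\item[(iii)] the tree-level coupling $y_0$ in (\ref{y0}) is not zero.
\end{enumerate}
These conditions hold for (\ref{models}) at $\kappa=0$, for any $a$ and $b$.
Indeed there $df_L=df_R=-m^3dx$, the form $df_H$ has a non-zero $dy$ component,
and $y_0\propto m$. By continuity they hold for small $\kappa$. They also hold
at the Abelian $SO(12)$ point of \cite{fimr}.

By (i), the adjugate matrix $A_\alpha=\adj\Psi_\alpha(p)$ has rank one, so that
\begin{equation}
A_\alpha^2=c_\alpha A_\alpha,\qquad c_\alpha=\Tr A_\alpha .
\end{equation}
For a singlet $A_\alpha=c_\alpha=1$. Choose constant vectors $e_\alpha$ with
$A_\alpha e_\alpha\neq0$. By (ii) we can use $(f_1,f_2)$ as coordinates. Writing
$dx\wedge dy=J\,df_1\wedge df_2$, the tree-level coupling is
\begin{equation}
y_0=J(p)\,\Gamma(A_1e_1,A_2e_2,e_3).
\label{y0}
\end{equation}

Let $z_\alpha$ be a linear combination of $f_1$ and $f_2$ that restricts to a
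coordinate on $\Sigma_\alpha$. Holomorphic row and column operations bring
$\Psi_\alpha$ to ${\rm diag}(1,\dots,1,f_\alpha)$, so any $h_\alpha$ can be
written as $g(z_\alpha)e_\alpha+\Psi_\alpha\chi$. Modulo the image of
$\CD_\alpha$ the last term is of order $\eps$. Iterating, every mode has a
representative $g(z_\alpha,\eps)\,e_\alpha$.

Suppose there are $n_f$ families. We assume the generic situation in which, at
$\eps=0$, the Higgs mode does not vanish at $p$ and the families have a basis
with vanishing orders $0,1,\dots,n_f-1$. After an invertible $\eps$-dependent
change of basis,
\begin{equation}
h_H=\bigl(1+\CO(z_H)\bigr)e_H,\qquad
h_{\alpha,k}=\bigl(z_\alpha^k+\CO(z_\alpha^{n_f})\bigr)e_\alpha,
\label{basis}
\end{equation}
for $\alpha=L,R$ and $k=0,\dots,n_f-1$. Note that $k=0$ is the heaviest family.
We claim that in this basis
\begin{equation}
Y_{kl}=y_0\,\p_{u_L}^k\p_{u_R}^l
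\exp\Bigl(\tfrac12\sigma_Lu_L^2+\tfrac12\sigma_Ru_R^2+\sigma\,u_Lu_R\Bigr)
\Big|_{u=0}+\CO\bigl(\eps^{\lfloor(k+l)/2\rfloor+1}\bigr),
\label{wick}
\end{equation}
where $\sigma_L$, $\sigma_R$ and $\sigma$ are proportional to $\eps$.

\subsubsection*{Reduction to a linear problem}

Expand all quantities as Laurent series in $f_1,f_2$. Assign weight $1$ to each
$f_i$ and weight $2$ to $\eps$. For $i=1,2$ the matrix
$\Psi_i^{-1}=\adj\Psi_i/f_i$ lowers the weight by at most one, and so does $V$.
Hence the operator $\eps\Psi_i^{-1}V$ in (\ref{eta}) never lowers the weight.
Its part of weight zero is $\eps A_iV_0/f_i$, where $V_0$ is the constant vector
field equal to $V$ at $p$. Any $\eps$-dependence of $\Psi_i$ or $\theta_0$ adds
terms to this operator that raise the weight by at least one.

Suppose that the part of $h_i$ of lowest weight is $g_ie_i$, with $g_i$ a
homogeneous polynomial. Using $A_i^{j+1}=c_i^jA_i$ in (\ref{eta}) we find
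\begin{equation}
\eta_i=A_ie_i\;(f_i+\eps c_iV_0)^{-1}g_i+\text{higher weight}.
\label{lead}
\end{equation}
The matrix structure of the T-brane survives only through the number $c_i$.

For the modes (\ref{basis}) the integrand of (\ref{res}) has weight at least
$k+l-2$. The residue at order $\eps^n$ is the coefficient of $\eps^n/(f_1f_2)$,
a monomial of weight $2n-2$. It therefore vanishes if $2n<k+l$. If $2n=k+l$ it
is determined by the terms of lowest weight, namely
\begin{equation}
y_0\,\Res\;\bigl[(f_1+\eps c_1V_0)^{-1}g_1\bigr]
\bigl[(f_2+\eps c_2V_0)^{-1}g_2\bigr]\,g_3\;df_1\wedge df_2 .
\label{lin}
\end{equation}

\subsubsection*{Evaluation}

We compute (\ref{lin}) for all $k,l$ at once by inserting the generating
functions $g_\alpha=e^{\ell_\alpha}$, with $\ell_L=u_Lz_L$, $\ell_R=u_Rz_R$ and
$\ell_H=0$. Since $V_0(\ell_i)$ and $V_0(f_i)$ are constants,
\begin{equation}
(f_i+\eps c_iV_0)^{-1}e^{\ell_i}
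=e^{\ell_i}\,\bigl(f_i+\eps c_iV_0(\ell_i)+\eps c_iV_0(f_i)\,\p_{f_i}\bigr)^{-1}1 .
\end{equation}
Write $\ell_1+\ell_2+\ell_3=w_1f_1+w_2f_2$. The residue now factorises, and
applying (\ref{gauss}) to each factor gives
\begin{equation}
y_0\exp\sum_{i=1,2}\eps c_i\Bigl(\tfrac12V_0(f_i)\,w_i^2-V_0(\ell_i)\,w_i\Bigr).
\label{gen}
\end{equation}
Both $w_i$ and $V_0(\ell_i)$ are linear in $(u_L,u_R)$. The exponent is thus
$\eps$ times a quadratic form, which proves (\ref{wick}).

The coefficient $\sigma$ can be read off from (\ref{gen}). If $\Sigma_H$ is
transverse to both matter curves we take $(1,2)=(L,H)$ and $z_L=z_R=f_H$. Then
$w_1=0$ and $w_2=u_L+u_R$, so that
\begin{equation}
\sigma_L=\sigma_R=\sigma=\eps\,c_H\,V(f_H)\big|_p .
\label{sigH}
\end{equation}
This agrees with (\ref{sigma}) after rescaling $z=f_H=-\nu(t-t_0)$. In the only
other case allowed by (ii), $\Sigma_L$ is transverse to $\Sigma_R$. Taking
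$z_L=f_R$ and $z_R=f_L$ then gives
$\sigma=-\eps\,[c_LV(f_R)+c_RV(f_L)]_p$.

\subsubsection*{Minors}

The derivatives of $e^{\sigma u_Lu_R}$ at the origin form the matrix
${\rm diag}(k!\,\sigma^k)$. Multiplying the generating function by
$e^{\sigma_Lu_L^2/2}$ and $e^{\sigma_Ru_R^2/2}$ acts on this matrix by
triangular row and column operations with unit diagonal. These preserve the
leading principal minors, and so
\begin{equation}
\det(Y_{kl})_{0\le k,l<n}=y_0^n\prod_{k=0}^{n-1}k!\,\sigma^k
+\CO\bigl(\eps^{\frac{n(n-1)}2+1}\bigr).
\label{minor}
\end{equation}
In any other $n\times n$ minor the row and column indices add up to more than
$n(n-1)$. By (\ref{wick}) such a minor is $\CO(\eps^{n(n-1)/2+1})$.

It follows that the hierarchy is $(1,\eps,\eps^2,\dots)$, with maximal rank, if
$\sigma\neq0$. If $\sigma=0$ the second eigenvalue is already $\CO(\eps^2)$. For
a singlet Higgs transverse to both matter curves, (\ref{sigH}) says that
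$\sigma\neq0$ exactly when $\theta_0$ has a non-zero derivative along $\Sigma_H$
at $p$. This explains and generalises the condition on $\theta_0$ that was
observed in \cite{fmrz}.

\section{Kinetic terms of the zero modes}
\label{s:kin}

To pass to physical masses we need the kinetic matrices $K_L$ and $K_R$ of the
modes (\ref{basis}) and the kinetic term $K_H$ of the Higgs. We only assume that
they are positive definite at $\eps=0$ and that their corrections are
$\CO(\eps)$. They need not be diagonal.

\subsection{A curvature invariant}

Fix one matter sector at $\eps=0$, and let $g_a(z)$ be an orthonormal basis of
its modes. Define
\begin{equation}
\Delta_0=1,\qquad\Delta_1=\sum_a|g_a(z)|^2,\qquad
\Delta_n=\det\bigl(\p^k\bar\p^{\,l}\Delta_1\bigr)_{0\le k,l<n}.
\end{equation}
In the basis (\ref{basis}) the matrix $\p^k\bar\p^{\,l}\Delta_1(p)$ equals
$k!\,l!\,(K^{-1})_{kl}$, up to transposition. Hence
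\begin{equation}
\det(K^{-1})_{0\le k,l<n}=\Delta_n(p)\prod_{k=0}^{n-1}\frac1{k!^2}.
\label{Kminor}
\end{equation}
The combination that will enter the masses is
\begin{equation}
\CC=\frac{\Delta_1^3\,\Delta_3}{2\Delta_2^3}.
\label{C}
\end{equation}
It does not change under holomorphic changes of the coordinate $z$, or when all
the $g_a$ are multiplied by a common non-vanishing holomorphic function.

This quantity has a geometric meaning. The modes map the matter curve to
projective space, and the pull-back of the Fubini--Study metric is
$\mathcal G=\p\bar\p\log\Delta_1$. The Pl\"ucker formulas
$\p\bar\p\log\Delta_n=\Delta_{n-1}\Delta_{n+1}/\Delta_n^2$ \cite{gh} give
\begin{equation}
\CC=1+\frac{\p\bar\p\log\mathcal G}{2\,\mathcal G}.
\label{curv}
\end{equation}
So $\CC-1$ is a fixed multiple of the Gaussian curvature of $\mathcal G$.

\subsection{Constant fluxes}

The wavefunctions of the T-brane models \cite{fmrz,mrz,cmz} are computed for a
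flat metric and constant primitive fluxes, in the limit where $m$ is much larger
than the other parameters in $\Psi$. The families are then the polynomials of
degree at most two in a linear coordinate $t$ along the curve. If $t$ is
measured from the centre of the wavefunctions, their scalar products are
\begin{equation}
\langle t^k,t^l\rangle=\delta_{kl}\,\frac{k!}{B^k}\,\langle1,1\rangle .
\label{fock}
\end{equation}
Here $B>0$ is the flux density along the curve. It is called $q_R$ in
\cite{fmrz} and depends on the hypercharge of the field. In that reference
(\ref{fock}) is found by truncating the Painlev\'e function of the T-brane at
quadratic order. Appendix \ref{ap:mag} shows that it follows from a symmetry, so
that it holds for the full profile and also for the Abelian sectors of
\cite{fimr}.

We allow the Yukawa point to be at any distance from the centre, as may happen
when $\kappa\neq0$. An orthonormal basis is proportional to
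$(1,\sqrt B\,t,Bt^2/\sqrt2)$. With $v=B|t(p)|^2$ one finds, up to the common
normalisation,
\begin{equation}
\Delta_1=1+v+\tfrac12v^2,\qquad
\Delta_2=B\bigl(1+2v+\tfrac12v^2\bigr),\qquad\Delta_3=2B^3 .
\end{equation}
Therefore
\begin{equation}
\CC=\Bigl(1-\frac{v}{1+2v+v^2/2}\Bigr)^3,\qquad 2^{-3/2}\le\CC\le1 .
\label{Cv}
\end{equation}
The bound follows from $1/v+2+v/2\ge2+\sqrt2$. Its upper end is attained at
$v=0$ and its lower end at $v=\sqrt2$.

\section{Physical Yukawas and mass relations}
\label{s:phys}

\subsection{The sum rule}

Let $y_{(0)}\ge y_{(1)}\ge\dots$ be the singular values of the physical Yukawa
matrix $K_H^{-1/2}(K_L^{-1/2})^T\,Y\,K_R^{-1/2}$, and assume $\sigma\neq0$. The
product of the $n$ largest singular values is the operator norm of the $n$-th
exterior power of this matrix. The entries of the exterior power of $Y$ are its
$n\times n$ minors, and (\ref{minor}) exceeds all the others by a factor
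$1/\eps$. Hence
\begin{equation}
\prod_{k<n}y_{(k)}=\frac{|y_0|^n}{K_H^{n/2}}\,\prod_{k<n}k!\,|\sigma|^k\;
\Bigl[\det(K_L^{-1})_{k,l<n}\,\det(K_R^{-1})_{k,l<n}\Bigr]^{1/2}
\bigl(1+\CO(\eps)\bigr).
\end{equation}
Dividing consecutive products and using (\ref{Kminor}), we obtain the leading
term of every eigenvalue, for any number of families:
\begin{equation}
y_{(n)}=\frac{|y_0|}{\sqrt{K_H}}\,\frac{|\sigma|^n}{n!}
\left(\frac{\Delta^L_{n+1}\Delta^R_{n+1}}{\Delta^L_n\,\Delta^R_n}\right)^{1/2}_{\!p}
\bigl(1+\CO(\eps)\bigr).
\label{eigen}
\end{equation}
For three families with masses $m_3\ge m_2\ge m_1$ this implies
\begin{equation}
\boxed{\;\frac{m_1m_3}{m_2^2}=\sqrt{\CC_L(p)\,\CC_R(p)}\;\bigl(1+\CO(\eps)\bigr)\;}
\label{sumrule}
\end{equation}
which is (\ref{intro}). The instanton strength, the function $\theta_0$ and the
Higgs wavefunction have all cancelled. For constant fluxes (\ref{Cv}) gives
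\begin{equation}
0.35\simeq2^{-3/2}\;\le\;\lim_{\eps\to0}\frac{m_1m_3}{m_2^2}\;\le\;1 ,
\label{bound}
\end{equation}
for all flux densities and all positions of the Yukawa point.

\subsection{The up quark mass}

In the $E_6$ model the wavefunctions are centred at the Yukawa point, and we can
use the exact matrix (\ref{YU}). With the normalisations (\ref{fock}) it becomes
\begin{equation}
Y_U=Y_U^{33}
\begin{pmatrix}
\frac32\sigma^2B_LB_R&0&\frac1{\sqrt2}\sigma B_L\\[1mm]
0&\sigma\sqrt{B_LB_R}&0\\[1mm]
\frac1{\sqrt2}\sigma B_R&0&1
\end{pmatrix},\qquad\sigma=-\frac{\tilde\eps}{2\mu^2}.
\label{phys}
\end{equation}
The $2\times2$ block formed by the corner entries has determinant
$\sigma^2B_LB_R$, which is the square of the central entry. The modulus of the
central entry is therefore the geometric mean of the two singular values of the
block. In particular it lies between them and gives the charm mass. We conclude
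that
\begin{equation}
m_u\,m_t=m_c^2 .
\label{geom}
\end{equation}
With the kinetic terms kept at their tree-level values, this holds for every
$\eps$ and for all flux densities, including the hypercharge flux. The first
order matrix of \cite{fmrz} would instead give $m_um_t=m_c^2/2$.

The MSSM values at the unification scale for $\tan\beta=10$, taken from
\cite{rs} and used in \cite{fmrz}, are
\begin{equation}
\frac{m_u}{m_c}=(2.7\pm0.6)\times10^{-3},\qquad
\frac{m_c}{m_t}=(2.5\pm0.2)\times10^{-3}.
\end{equation}
They give $m_um_t/m_c^2=1.1\pm0.3$, in agreement with (\ref{geom}). The recent
values of \cite{ahs} give $m_u/m_c\simeq1.98\times10^{-3}$, a ratio that hardly
runs. Combined with the same $m_c/m_t$ they yield $0.8\pm0.1$. Relation
(\ref{geom}) is thus accurate to about $20\%$ with no adjustable parameter, and
the data lie inside the range (\ref{bound}).

\subsection{Down-type quarks and charged leptons}

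The same reasoning applies at the down-type point. In the $E_8$ model with
$\kappa=0$, formula (\ref{exact}) leads again to (\ref{phys}), now with
$\sigma=\tilde\eps/(\mu_1^2+\mu_2^2)$. With tree-level kinetic terms this
implies $m_dm_b=m_s^2$ and $m_em_\tau=m_\mu^2$ for every $\eps$. For
$\kappa\neq0$, for the $E_7$ model and for the $SO(12)$ model we have the bound
(\ref{bound}).

The running Yukawa couplings at $M_Z$ of \cite{ahs} give
\begin{equation}
\frac{m_d\,m_b}{m_s^2}\simeq2.7,\qquad
\frac{m_e\,m_\tau}{m_\mu^2}\simeq0.081 .
\label{data}
\end{equation}
Both numbers are outside (\ref{bound}), on opposite sides. The quark ratio is
sensitive to supersymmetric threshold corrections at large $\tan\beta$, so the
leptons are the cleaner test. At fixed $m_e/m_\mu$, reaching the lower end of
(\ref{bound}) would require $m_\tau/m_\mu$ to grow by more than a factor of four
between $M_Z$ and the unification scale. This is far more than the MSSM running
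found in \cite{rs}. Equivalently, once the muon and tau masses are fitted, the
electron comes out roughly four to twelve times too heavy.

The fits of \cite{fimr,mrz,cmz} therefore cannot be extended to the first family
by any choice of flux densities, slopes, $\kappa$ or $\theta_0$, as long as
(\ref{W}), (\ref{fock}) and the expansion in $\eps$ are good approximations. We
have not bounded the coefficient of the $\CO(\eps)$ term in (\ref{sumrule}) in
general. However, to reach the data this term would have to cancel about three
quarters of the leading one or more, and it would then no longer be a small
correction.

The sum rule also shows what has to change. Down-type quarks and leptons come
from the same two curves and the same Yukawa point. If the invariants $\CC$ were
independent of hypercharge, the two ratios in (\ref{data}) would be equal at
leading order, whereas they differ by a factor of about $33$. A model based on
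(\ref{W}) that satisfies (i)--(iii) and has $\sigma\neq0$ must obtain this
factor from the effect of the hypercharge flux on the curvature (\ref{curv}).
With kinetic terms of the form (\ref{fock}) the factor is at most $2^{3/2}$.

\section{Conclusions and outlook}
\label{s:concl}

We have determined the masses of the lightest family in local F-theory models
whose flavour hierarchy comes from the superpotential (\ref{W}). For the $E_6$
and $E_8$ T-brane backgrounds the holomorphic couplings are given to all orders
by (\ref{exact}). The reason is that the non-perturbative term spreads the Higgs
mode, in the holomorphic sense, into a Gaussian transverse to its curve, and the
Yukawa matrix records the moments of this Gaussian. For general holomorphic data
the same structure fixes the leading term (\ref{eigen}) of every eigenvalue.

The mechanism is therefore more predictive than the scaling $(1,\eps,\eps^2)$
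suggests. With constant fluxes it accounts for the approximately geometric
spectrum of the up-type quarks. For the same reason it fails for the charged
leptons, whose spectrum is far from geometric.

This failure is not a no-go result for F-theory GUTs. We have not treated
singular matter curves, the tuned case $\sigma=0$, or operators beyond
(\ref{W}), and the last of these could contribute to the first family. Moreover,
the kinetic terms on a compact curve \cite{hktw} need not resemble (\ref{fock}).
For instance, if the three modes immerse a curve of genus $g$ in the projective
plane with degree $d$, then (\ref{curv}) and the Gauss--Bonnet theorem show that
$\CC$ averages to $1+(g-1)/d$ with respect to $\mathcal G$. The natural next
step is to compute $\CC$ for each Standard Model field in a compact model with
hypercharge flux. By (\ref{sumrule}) this tree-level computation tests the
first-family masses without any knowledge of the size of the instanton effect.

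\appendix

\section{The residue formula to all orders}
\label{ap:res}

Write $\bar A=A^{0,1}$. We have $\Tr F\wedge F=d\,\omega_3$, with
$\omega_3=\Tr(A\wedge dA-\frac{2i}3A^3)$. Since $\theta_0$ is holomorphic, after
an integration by parts only the $(1,2)$ component of $\omega_3$ contributes to
(\ref{W}). This component is
\begin{equation}
\omega_3^{1,2}=\Tr\bigl(2A^{1,0}\wedge F^{0,2}+\bar A\wedge\p\bar A\bigr)
-\bar\p\Tr(\bar A\wedge A^{1,0}).
\end{equation}
Up to total derivatives, and with no expansion in $\eps$,
\begin{equation}
W=m_*^4\int_S\Tr(\hat\Phi\wedge F^{0,2})
-\frac\eps2\,\p\theta_0\wedge\Tr(\bar A\wedge\p\bar A).
\end{equation}
The term proportional to $\eps$ is quadratic, so the cubic vertex is the
undeformed one. The F-terms are $F^{0,2}=0$ and
$\bar\p_A\hat\Phi+\eps\,\p\theta_0\wedge\p\bar A=0$. They are solved by
$\bar A=0$ and any holomorphic $\hat\Phi$.

The fluctuations $(a,\varphi)$ of $(\bar A,\hat\Phi_{xy})$ around this
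background obey
\begin{equation}
\bar\p a=0,\qquad\bar\p\varphi=-i\CD a .
\label{Fterm}
\end{equation}
Locally the solutions are $a=\bar\p\xi$ and $\varphi=h-i\CD\xi$, with $h$
holomorphic. Up to a constant, the coupling of three modes is
\begin{equation}
Y=\int dx\wedge dy\wedge\bigl[\Gamma(\varphi_1,a_2,a_3)
-\Gamma(a_1,\varphi_2,a_3)+\Gamma(a_1,a_2,\varphi_3)\bigr].
\label{cubic}
\end{equation}

Consider the transformation $\delta a_3=\bar\p\chi$,
$\delta\varphi_3=-i\CD\chi$. Integrating by parts and using (\ref{Fterm}), the
bracket in (\ref{cubic}) changes by
\begin{equation}
-i\bigl[\Gamma(\CD a_1,a_2,\chi)+\Gamma(a_1,\CD a_2,\chi)
+\Gamma(a_1,a_2,\CD\chi)\bigr]=-i\eps\,V\,\Gamma(a_1,a_2,\chi).
\end{equation}
The terms containing $\Psi$ cancel because $\Gamma$ is invariant. What remains
is a total derivative, because $V$ preserves $dx\wedge dy$. The same argument
applies to the other two modes. Thus $Y$ is invariant under these
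transformations whenever there are no boundary terms.

As in \cite{cchv09,cchv10}, a mode localised on $\Sigma_i$ is one that can be
represented by fields supported near that curve. Let $\rho_i$ be a smooth
function of $|f_i|$ that equals $1$ for $|f_i|<\delta$ and $0$ for
$|f_i|>2\delta$. Taking $\xi_i=-i(1-\rho_i)\eta_i$ gives
\begin{equation}
a_i=i\,\eta_i\,\bar\p\rho_i,\qquad
\varphi_i=h_i-\CD\bigl[(1-\rho_i)\eta_i\bigr].
\end{equation}
At each order in $\eps$ these fields are smooth and vanish for $|f_i|>2\delta$.

Since $\Sigma_1$ and $\Sigma_2$ are transverse, the product of the first two
modes has compact support near $p$. We can therefore choose $\chi=-\xi_3$
without generating boundary terms, which sets $a_3=0$ and $\varphi_3=h_3$. Then
\begin{equation}
Y=-\int dx\wedge dy\wedge\bar\p\rho_1\wedge\bar\p\rho_2\;
\Gamma(\eta_1,\eta_2,h_3).
\end{equation}
The function $\Gamma(\eta_1,\eta_2,h_3)$ is holomorphic on the support of the
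integrand. Doing the two radial integrals leaves $\pm(2\pi i)^2$ times the
residue (\ref{res}).

\section{Norms from magnetic translations}
\label{ap:mag}

Set $\eps=0$ and take the limit in which $\lambda_{L,R}$ is dropped from
(\ref{models}). The matter curve is then $x=0$, with coordinate $t=-y$. In the
holomorphic gauge the scalar product of two modes is the integral of their
components against the weight $e^{-\CW}e^{\mathsf fP}$. Here
$P={\rm diag}(1,-1)$, the function $\mathsf f(x,\bar x)$ is the Painlev\'e
profile of the T-brane, and
\begin{equation}
\CW=B\,(|y|^2-|x|^2)+B'\,(x\bar y+y\bar x)
\end{equation}
describes the constant primitive flux. The F-term and D-term equations are built
from $\p_{\bar x}$, $\p_{\bar y}$, $\p_x-\p_x\CW$, $\p_y-\p_y\CW$ and matrices
that depend only on $x$ and $\bar x$ \cite{fmrz}. The operators
\begin{equation}
\mathsf b=\p_y,\qquad\mathsf b^\dagger=By+B'x-\p_{\bar y}
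\end{equation}
commute with all of these, and they are adjoint to each other with respect to
the weight. They therefore map rapidly decaying zero modes to rapidly decaying
zero modes.

The lower row of $\Psi$ vanishes at $x=0$, so the holomorphic function that
labels a mode is $g(y)=\varphi^-|_{x=0}$. On this function $\mathsf b$ acts as
$\p_y$ and $\mathsf b^\dagger$ acts as multiplication by $By$. We make the
standard assumption of the local models, that each polynomial $g$ labels exactly
one rapidly decaying mode. Adjointness then gives
\begin{equation}
B\,\langle y^k,y^{l+1}\rangle=k\,\langle y^{k-1},y^l\rangle ,
\end{equation}
and (\ref{fock}) follows by induction. This is the familiar Bargmann--Fock
scalar product of the lowest Landau level. The form of $\mathsf f$ was never
used. The argument also applies to an Abelian sector with $\Psi\propto x$ and
constant flux, where $g=\varphi|_{x=0}$.

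\end{document}
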